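\documentclass[a4paper,abstract,11pt]{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Samp}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pEx}{\widetilde{\mathbb{E}}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\conv}{conv}

\title{Optimal Strong Sparsification for Every CSP\\ via Localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

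\begin{document}
\maketitle

\begin{abstract}
Strong sparsification shrinks an instance of a constraint satisfaction problem by identifying variables that agree in all solutions. Bedert, Nakajima, Okrasa and \v{Z}ivn\'y showed that an $n$-variable instance of 1-in-3-SAT can be shrunk in this way to about $n^{1.9972}$ clauses in polynomial time. We determine the best exponent achievable in polynomial time for \emph{every} finite constraint language $\Gamma$. It is a number $\lambda(\Gamma)$ defined by an entropy inequality. For any $\delta,\epsilon>0$, a randomised polynomial-time algorithm leaves $O(n^{\lambda(\Gamma)}\log^\delta n)$ constraints, and a deterministic one leaves $O(n^{\lambda(\Gamma)+\epsilon})$. Even with unlimited time, $n^{\lambda(\Gamma)}/\operatorname{polylog}n$ constraints may have to remain. For 1-in-3-SAT the exponent is $\log_{27/4}27=1.7259\ldots$. The main tool is a random process that narrows down a distribution on constraints until every solution is constant on it, without knowing any solution and without using any algebraic structure.
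\end{abstract}

\section{Introduction}

\emph{Sparsification} asks for a small substitute for a large combinatorial object. For constraint satisfaction problems (CSPs), it has mostly been studied from two sides. One line of work, going back to the cut sparsifiers of Bencz\'ur and Karger~\cite{BK}, approximately preserves the number of constraints satisfied by each assignment. Here Brakensiek and Guruswami~\cite{BG} characterised the optimal size for every predicate up to polylogarithmic factors, by an argument that does not give an efficient algorithm. The other line comes from kernelisation and preserves satisfiability; see the lower bounds of Dell and van Melkebeek~\cite{DM} and the algorithms of Jansen and Pieterse~\cite{JP}. Both approaches discard constraints. As a result, a relaxed solution of the small instance, such as a colouring with too many colours, need not be a relaxed solution of the original one.

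Bedert, Nakajima, Okrasa and \v{Z}ivn\'y~\cite{BNOZ} introduced a notion that avoids this problem by merging variables instead. Throughout, $\Gamma$ is a fixed finite non-empty set of non-empty relations on a finite domain $D$. An instance of $\CSP(\Gamma)$ has a set $X$ of $n$ variables and, for each $R\in\Gamma$ of arity $k$, a set $E_R\subseteq X^k$ of constraints. A solution is a map $c:X\to D$ such that $c(e):=(c(e_1),\dots,c(e_k))$ lies in $R$ for all $R\in\Gamma$ and $e\in E_R$.

\begin{definition}[\cite{BNOZ}]
A \emph{strong sparsifier} of an instance is an equivalence relation on its variables such that every solution is constant on every class. The \emph{performance} of an algorithm computing strong sparsifiers is the largest number of distinct constraints left, over all $n$-variable inputs, once every variable is replaced by its class.
\end{definition}

The main theorem of~\cite{BNOZ} is a polynomial-time algorithm for monotone 1-in-3-SAT with performance $O(n^{2-\epsilon})$, where $\epsilon\approx0.0028$. The algorithm solves linear equations modulo 2, and its analysis uses the Polynomial Freiman-Ruzsa Theorem~\cite{GGMT}. Using inequalities of Kane and Tao~\cite{KT} and Ivanisvili~\cite{Iv}, the same paper shows that the optimal exponent in exponential time is $1.7259\ldots$, finds the analogous exponent for 1-in-$k$-SAT, and proves lower bounds for several other CSPs. It leaves open what can be done in polynomial time, both for 1-in-3-SAT and beyond.

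We show that the restriction to polynomial time never changes the exponent, whatever the constraint language. Write $\Delta(S)$ for the set of probability distributions on a finite set $S$, and $H$ for Shannon entropy with natural logarithms. If $\nu$ is a distribution on tuples, then $\nu_i$ is its $i$-th marginal.

\begin{definition}\label{def:lambda}
A vector $w\in\mathbb{R}_{\geq0}^k$ is \emph{admissible} for a $k$-ary relation $R$ if
\begin{equation}\label{eq:BL}
H(\nu)\leq\sum_{i=1}^k w_iH(\nu_i)\qquad\text{for all }\nu\in\Delta(R).
\end{equation}
Let $\lambda(R)$ be the minimum of $\sum_iw_i$ over admissible $w$, and let $\lambda(\Gamma)=\max_{R\in\Gamma}\lambda(R)$.
\end{definition}

Inequalities of the form~\eqref{eq:BL} are the entropic duals of Brascamp-Lieb inequalities~\cite{CC}. The all-ones vector is always admissible, so $\lambda(R)\leq k$.

\begin{theorem}[\textbf{Main}]\label{thm:main}
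Let $\lambda=\lambda(\Gamma)$.
\begin{enumerate}[label=(\alph*)]
\item For every $\delta>0$, there is a randomised polynomial-time strong sparsification algorithm for $\CSP(\Gamma)$ with performance $O(n^{\lambda}\log^\delta n)$. It errs with probability at most $2^{-n}$.
\item For every $\epsilon>0$, there is a deterministic polynomial-time strong sparsification algorithm for $\CSP(\Gamma)$ with performance $O(n^{\lambda+\epsilon})$.
\item There is a constant $C$ such that every strong sparsification algorithm for $\CSP(\Gamma)$, regardless of its running time, has performance $\Omega(n^\lambda/\log^Cn)$.
\end{enumerate}
\end{theorem}

For 1-in-3-SAT, with or without negations, we have $\lambda=\log_{27/4}27=1.72598\ldots$ (Proposition~\ref{prop:examples}). The theorem applies equally to relations that satisfy no linear equation. For instance, it shows that a partial Latin square admits a polynomial saving over $n^2$ precisely when it contains no Latin square of order at least two.

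The algorithm in (a) also reaches performance $O(n^\lambda)$ if it is given time $n^{O(\log\log n)}$. We do not know whether the factor $\log^\delta n$ can be removed in polynomial time, or whether (a) can be derandomised.

To see why $\lambda$ appears, suppose that the solutions $c_1,c_2,\dots$ of an instance separate all pairs of variables. Let $e$ be a uniformly random element of $E_R$, and let $w$ be admissible. The chain rule gives
\[
\ln|E_R|=\sum_jH\bigl(c_j(e)\mid c_{<j}(e)\bigr)\leq\sum_iw_i\sum_jH\bigl(c_j(e_i)\mid c_{<j}(e_i)\bigr)\leq\sum_iw_i\ln n .
\]
This standard argument is the entropy form of the induction in~\cite{KT,Iv}. It reveals the values of the solutions one at a time, which an efficient algorithm cannot do. Our main technical result replaces it by a process that never looks at a solution. Below, $c(\mu)$ denotes the distribution of $c(e)$ when $e$ is drawn from $\mu$.

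\begin{theorem}\label{thm:loc}
Let $E\subseteq X^k$ have size $m\geq1$, let $u\in\mathbb{R}^k_{\geq0}$ and $\Lambda=\sum_iu_i$, let $\eta\in(0,1]$, and let $t,L,N$ be positive integers. The process of Section~\ref{sec:loc}, which depends only on these data, turns any $\mu\in\Delta(E)$ into a random $\mu^*\in\Delta(E)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\Ex H(\mu^*)\geq H(\mu)-(1+\eta)\sum_iu_iH(\mu_i)-\frac{t\ln m}{(1+\eta)^L}-\frac{t\Lambda m}{N}$.
\item If $\epsilon\in(0,1]$, the vector $u/(1+\epsilon)$ is admissible for $R$, and $c:X\to D$ maps every tuple of $E$ into $R$, then $\Ex H(c(\mu^*))\leq(1-\epsilon/4)^t\ln|R|$.
\end{enumerate}
\end{theorem}

Thus, when there are too many constraints, $\mu^*$ is often spread over several of them, and yet every solution is almost certainly constant on its support. This tells us what to merge.

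The process is a martingale of probability measures, so it belongs to the circle of localisation schemes of Chen and Eldan~\cite{CE}. Its basic move amounts to taking a conditionally independent copy, a familiar device for proving information inequalities~\cite{ZY}. Arranging the moves in a long chain of levels was suggested by threshold saturation in spatially coupled codes~\cite{KRU}. We use no results from these works, and the proof of Theorem~\ref{thm:main} needs only textbook facts, mostly about entropy~\cite{CT}.

\paragraph{Application}
A \emph{linearly ordered} (LO) colouring of a hypergraph gives integer colours to the vertices so that the largest colour on each edge occurs once. The LO 2-colourings of a 3-uniform hypergraph are the solutions of the corresponding instance of monotone 1-in-3-SAT. H{\aa}stad, Martinsson, Nakajima and \v{Z}ivn\'y proved the following.

\begin{theorem}[\cite{HMNZ}]\label{thm:HMNZ}
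Given an LO 2-colourable 3-uniform hypergraph with $m\geq1$ edges, one can find an LO colouring with $2+\frac12\log_2m$ colours in polynomial time.
\end{theorem}

Bedert et al.\ combined this with their sparsifier to obtain $0.999\log_2n$ colours on $n$ vertices. Their argument now gives a better constant.

\begin{corollary}
Given an LO 2-colourable 3-uniform hypergraph with $n\geq5$ vertices, one can find an LO colouring with at most $0.863\log_2n$ colours in deterministic polynomial time.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main}(b) with $\epsilon=10^{-5}$ gives an LO 2-colourable quotient with $O(n^{1.725993})$ edges, and any LO colouring of the quotient pulls back to the input. An edge of the quotient with a repeated vertex has the form $(x,x,y)$, up to order, and then $y$ has the larger colour in every LO 2-colouring. So no edge contains two occurrences of such vertices $y$. Give them all a new largest colour, and apply Theorem~\ref{thm:HMNZ} to the edges that avoid them. This uses $0.862997\log_2n+O(1)$ colours, which suffices for large $n$. For bounded $n\geq 5$, find an LO 2-colouring by exhaustive search.
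\end{proof}

\paragraph{Paper structure}
Section~\ref{sec:loc} proves Theorem~\ref{thm:loc}. Section~\ref{sec:weights} collects estimates on admissible weights. Parts (a), (b) and (c) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:alg}, \ref{sec:det} and~\ref{sec:lower}, respectively, and the last of these also evaluates $\lambda$ in some examples.

\section{Localisation}\label{sec:loc}

In this section we prove Theorem~\ref{thm:loc}. Write $\one_e$ for the point mass at $e$, and $\Delta_N(E)$ for the set of distributions on $E$ whose probabilities are multiples of $1/N$. Put $H_i(\mu)=H(\mu_i)$ and $\bar H=\sum_iu_iH_i$.

A \emph{refinement} $\K$ assigns to each $\mu\in\Delta(E)$ a random distribution $\K(\mu)$, taking finitely many values, such that $\Ex\,\K(\mu)=\mu$. In particular, the support of $\K(\mu)$ lies in that of $\mu$. We let $\K$ act on bounded functions $F:\Delta(E)\to\mathbb{R}$ by
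\[
(\K F)(\mu)=\Ex F(\K(\mu)).
\]
This action is linear, preserves pointwise inequalities and fixes constants. If $F$ is concave, then $\K F\leq F$. The product $\K\K'$ is the refinement that applies $\K$ first and $\K'$ second, so that $(\K\K')F=\K(\K'F)$.

We start from two simple refinements. The first, $\A_0$, draws $e$ from $\mu$ and returns $\one_e$. The second, $\Samp$, returns the empirical distribution $\hat\mu$ of $N$ independent samples from $\mu$; its only purpose is to keep the descriptions of distributions short. Bounding relative entropy by the $\chi^2$-divergence gives
\begin{equation}\label{eq:sample}
(H-\Samp H)(\mu)=\Ex\KL(\hat\mu\,\|\,\mu)\leq\sum_{e:\,\mu(e)>0}\frac{\operatorname{Var}\hat\mu(e)}{\mu(e)}\leq\frac mN.
\end{equation}

Given a refinement $\K$ and a position $i$, define $\K^{(i)}$ as follows. On input $\mu$, draw $\mu'=\K(\mu)$ and return
\[
\mu''(e)=\mu'_i(e_i)\cdot\frac{\mu(e)}{\mu_i(e_i)},
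\]
with $\mu''(e)=0$ when $\mu(e)=0$. So $\mu''$ takes its $i$-th marginal from $\mu'$, and its conditional distributions given the $i$-th entry from $\mu$.

\begin{lemma}\label{lem:marginal}
The map $\K^{(i)}$ is a refinement. If $F(\mu)$ depends only on $\mu_i$, then $\K^{(i)}F=\K F$. Moreover, $H-\K^{(i)}H=H_i-\K H_i$.
\end{lemma}
\begin{proof}
The first two claims hold because $\Ex\mu'_i=\mu_i$ and $\mu''_i=\mu'_i$. By the chain rule,
\[
H(\mu'')=H(\mu'_i)+\sum_x\mu'_i(x)\,H\bigl(\mu(\,\cdot\mid e_i=x)\bigr),
\]
and the sum has expectation $H(\mu)-H(\mu_i)$.
\end{proof}

We now define refinements $\A_1,\A_2,\dots$ recursively. Put $\B_{j,i}=\A_j^{(i)}\Samp$. The refinement $\A_{j+1}$ repeats the following round, with fresh randomness each time:
\begin{itemize}
\item with probability $1/(1+\Lambda)$, stop and return the current distribution;
\item with probability $u_i/(1+\Lambda)$, for $i=1,\dots,k$, apply $\B_{j,i}$ to the current distribution.
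\end{itemize}
This is a mixture of products of refinements, and its output lies in $\{\mu\}\cup\Delta_N(E)$, so it is indeed a refinement. The geometric number of rounds is chosen for the sake of the next identity.

\begin{lemma}\label{lem:resolvent}
For every bounded $F$, we have $F-\A_{j+1}F=\A_{j+1}\sum_iu_i(F-\B_{j,i}F)$.
\end{lemma}
\begin{proof}
The operator $\mathcal M=(1+\Lambda)^{-1}\sum_iu_i\B_{j,i}$ has norm less than one on bounded functions with the supremum norm, and $\A_{j+1}=(1+\Lambda)^{-1}\sum_{s\geq0}\mathcal M^s$. Hence
\[
F=\A_{j+1}(1+\Lambda)(F-\mathcal MF)=\A_{j+1}\Bigl(F+\sum_iu_i(F-\B_{j,i}F)\Bigr).\qedhere
\]
\end{proof}

\paragraph{The process}
Start with the distribution $\mu$ at \emph{level} $L$, and perform $t$ steps. In a step at level $j$, apply $\A_j$ to the current distribution. Then, if $j\geq1$, move to level $j-1$ with probability $1/(1+\eta)$ and to level $L$ otherwise. If $j=0$, move to level $L$. The output $\mu^*$ is the distribution after the last step.

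\medskip
We first show that the process loses little entropy. The idea is that the entropy spent in one step is matched by the decrease of $\bar H$ in the next.

\begin{proof}[Proof of Theorem~\ref{thm:loc}(i)]
Let $I_j=\bar H-\A_j\bar H$, which is non-negative by concavity, and let $\tau=\Lambda m/N$. By~\eqref{eq:sample} and Lemma~\ref{lem:marginal}, we have $H-\B_{j,i}H\leq H_i-\A_jH_i+m/N$. Lemma~\ref{lem:resolvent} therefore gives
\begin{equation}\label{eq:spent}
H-\A_jH\leq\A_jI_{j-1}+\tau\qquad\text{for all }j\geq1.
\end{equation}
Put $\Phi=H-(1+\eta)\bar H$. At level $j$ we use the potential
\[
\Psi_j=\Phi+(1+\eta)I_j=H-(1+\eta)\A_j\bar H,
\]
which satisfies $\Phi\leq\Psi_j\leq H$. After a step at level $j\geq1$, the expected potential is
\begin{align*}
\A_j\Bigl(\frac{\Psi_{j-1}+\eta\Psi_L}{1+\eta}\Bigr)
&\geq\A_j(\Phi+I_{j-1})\\
&=\A_jH+\A_jI_{j-1}-(1+\eta)\A_j\bar H\ \geq\ \Psi_j-\tau,
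\end{align*}
by~\eqref{eq:spent}. A step at level $0$ produces a point mass, whose potential is zero, so it lowers the potential by at most $\ln m$. Any given step is at level $0$ with probability at most $(1+\eta)^{-L}$, since this requires $L$ consecutive descents just before it. The initial potential is at least $\Phi(\mu)$, and the final one is at most $H(\mu^*)$. Summing over the $t$ steps proves the claim.
\end{proof}

We prove part (ii) in a more general form, which will be needed in Section~\ref{sec:det}. Fix $\epsilon\in(0,1]$. The following definition lists the properties of $\mu\mapsto H(c(\mu))$ that matter, and allows a small relative error in concavity.

\begin{definition}\label{def:gauge}
A \emph{gauge with error $\kappa\geq 0$} is a tuple $(G,G_1,\dots,G_k)$ of bounded non-negative functions on $\Delta(E)$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item $G_i(\mu)$ depends only on $\mu_i$, and is zero when $\mu$ is a point mass;
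\item $(1+\epsilon)G\leq\bar G$, where $\bar G=\sum_iu_iG_i$;
\item $\K F\leq F+\kappa G$ for every refinement $\K$ and every $F\in\{G,G-G_1,\dots,G-G_k\}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:contract}
For a gauge with error $\kappa\leq1$ such that $18\Lambda\kappa\leq\epsilon^2$, we have $\A_jG\leq(1-\epsilon/4)G$ for all $j\geq0$. Consequently, $\Ex G(\mu^*)\leq(1-\epsilon/4)^tG(\mu)$.
\end{proposition}
\begin{proof}
By (G3), we have $\B_{j,i}G\leq(1+\kappa)\A_j^{(i)}G\leq\A_j^{(i)}G+2\kappa G$. By (G1), (G3) and Lemma~\ref{lem:marginal}, we also have
\[
\A_j^{(i)}G=\A_j^{(i)}(G-G_i)+\A_jG_i\leq G-G_i+\kappa G+\A_jG_i.
\]
Together these give $G-\B_{j,i}G\geq G_i-\A_jG_i-3\kappa G$. Since $3\Lambda\kappa\leq\epsilon^2/6$, Lemma~\ref{lem:resolvent} yields
\begin{equation}\label{eq:gaugestep}
G-\A_{j+1}G\geq\A_{j+1}\Bigl(\bar G-\A_j\bar G-\frac{\epsilon^2}{6}G\Bigr).
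\end{equation}

We claim that $\A_j\bar G\leq(1+\epsilon/2)G$ for all $j$. For $j=0$ the left-hand side is zero by (G1). If the claim holds for $j$, then~\eqref{eq:gaugestep} and (G2) give
\[
G\geq\A_{j+1}\Bigl(\bar G-\Bigl(\frac\epsilon2+\frac{\epsilon^2}6\Bigr)G\Bigr)\geq\frac{1+\epsilon/2-\epsilon^2/6}{1+\epsilon}\,\A_{j+1}\bar G .
\]
The claim for $j+1$ follows, because
\[
(1+\epsilon/2-\epsilon^2/6)(1+\epsilon/2)=1+\epsilon+\epsilon^2(1-\epsilon)/12\geq1+\epsilon.
\]
Finally, (G2) and the claim give $\A_jG\leq\frac{1+\epsilon/2}{1+\epsilon}G\leq(1-\epsilon/4)G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}(ii)]
Put $G(\mu)=H(c(\mu))$ and $G_i(\mu)=H(c(\mu)_i)$. Then (G1) is clear, and (G2) is the admissibility of $u/(1+\epsilon)$. Entropy and conditional entropy are concave functions of the joint distribution, and $\mu\mapsto c(\mu)$ is linear. Hence $G$ and $G-G_i$ are concave, and (G3) holds with $\kappa=0$. Apply Proposition~\ref{prop:contract} and note that $G\leq\ln|R|$.
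\end{proof}

\section{Admissible weights}\label{sec:weights}

Fix a $k$-ary relation $R$; implied constants in this section depend only on $R$. We need to compute nearly optimal admissible weights, and to replace entropy by a smooth function. For both tasks, the difficulty lies near the point masses, where the two sides of~\eqref{eq:BL} tend to zero. Testing~\eqref{eq:BL} on the uniform distribution on two tuples shows that an admissible $w$ satisfies
\begin{equation}\label{eq:two}
\sum_{i:\,a_i\neq b_i}w_i\geq1\qquad\text{for all distinct }a,b\in R.
\end{equation}
We show that, near a point mass, these finitely many conditions are almost sufficient.

Let $\rho$ be the uniform distribution on $R$, and let $R_i$ be the support of $\rho_i$. For $\gamma\in[0,\frac12]$ and $\nu\in\Delta(R)$, put $\nu^\gamma=(1-\gamma)\nu+\gamma\rho$ and
\[
h^\gamma(\nu)=H(\nu^\gamma)-\sum_b\nu(b)H(\one_b^\gamma)=\sum_b\nu(b)\KL(\one_b^\gamma\,\|\,\nu^\gamma).
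\]
Define $h_i^\gamma(\nu)$ by the same formula with $(R_i,\rho_i,\nu_i)$ in place of $(R,\rho,\nu)$. These functions are non-negative and vanish on point masses. For $\gamma=0$ they equal $H(\nu)$ and $H(\nu_i)$.

\begin{lemma}\label{lem:near}
Let $\gamma\in[0,\frac12]$, and suppose that $\nu(a)=1-p$ with $0<p\leq\frac12$. For $b\neq a$, let $\ell_b=\nu(b)\ln\frac1{\nu(b)+\gamma}$, with $\ell_b=0$ if $\nu(b)=0$. Then
\[
h^\gamma(\nu)=\sum_{b\neq a}\ell_b+O(p)\qquad\text{and}\qquad h_i^\gamma(\nu)\geq\sum_{b:\,b_i\neq a_i}\ell_b-O(p).
\]
In particular, $h^\gamma(\nu)\geq p\ln\frac1{p+\gamma}-O(p)$, and every $w\in[0,k]^k$ satisfying~\eqref{eq:two} has
\[
\sum_iw_ih_i^\gamma(\nu)\geq h^\gamma(\nu)-O(p).
\]
\end{lemma}
\begin{proof}
Since $\nu^\gamma\geq(1-p)\one_a^\gamma$ pointwise, we have $0\leq\KL(\one_a^\gamma\,\|\,\nu^\gamma)\leq\ln\frac1{1-p}\leq2p$. If $\gamma>0$, then $\gamma\ln(1/\nu^\gamma(b'))=O(1)$ for every $b'\in R$, because $\nu^\gamma(b')\geq\gamma/|R|$. Also $\nu^\gamma(b)=\Theta(\nu(b)+\gamma)$. Therefore, whenever $\nu(b)>0$,
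\[
\KL(\one_b^\gamma\,\|\,\nu^\gamma)=-H(\one_b^\gamma)+\sum_{b'}\one_b^\gamma(b')\ln\frac1{\nu^\gamma(b')}=\ln\frac1{\nu(b)+\gamma}+O(1).
\]
This proves the estimate for $h^\gamma$. The same calculation for $\nu_i$ gives
\[
h_i^\gamma(\nu)=\sum_b\nu(b)\ln\frac1{\nu_i(b_i)+\gamma}+O(p)\geq\sum_b\ell_b-\sum_b\nu(b)\ln\frac{\nu_i(b_i)}{\nu(b)}-O(p),
\]
where the sums range over all $b$ with $b_i\neq a_i$ and $\nu(b)>0$. The last sum is a combination of conditional entropies with total weight at most $p$, so it is at most $p\ln|R|$. The two final assertions follow from $\nu(b)\leq p$ for $b\neq a$, and from $\ell_b\geq0$ together with~\eqref{eq:two}.
\end{proof}

\begin{lemma}\label{lem:compute}
Given a sufficiently large integer $q$, we can compute in time $2^{O(q)}$ a rational vector $u$, with $O(\log q)$ bits, such that $u/(1+1/q)$ is admissible and $\sum_iu_i\leq\lambda(R)+O(1/q)$.
\end{lemma}
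\begin{proof}
Let $M=4^q$. Go through all $w\in[0,k]^k$ whose entries are multiples of $1/q$. Keep $w$ if it satisfies~\eqref{eq:two} and if, for every $\nu\in\Delta_M(R)$, the value of $H(\nu)-\sum_iw_iH(\nu_i)$ computed to accuracy $1/M$ is at most $1/M$. An optimal admissible vector, rounded up, is kept. Hence a kept vector $w$ of least sum has $\sum_iw_i\leq\lambda(R)+k/q$.

Consider any $\nu\in\Delta(R)$ with largest probability $1-p$, where $p>0$. If $p\leq2^{-q}$, then $H(\nu)\geq p\ln(1/p)\geq pq\ln2$, while $H(\nu)-\sum_iw_iH(\nu_i)\leq O(p)$ by Lemma~\ref{lem:near}. If $p>2^{-q}$, then $H(\nu)\geq p>2^{-q}$. Rounding $\nu$ to $\Delta_M(R)$ changes all entropies by $O(q4^{-q})$, so $H(\nu)-\sum_iw_iH(\nu_i)\leq O(q4^{-q})$. In both cases,
\[
\sum_iw_iH(\nu_i)\geq(1-O(1/q))H(\nu).
\]
So $u=(1+C/q)w$ works for a suitable integer constant $C$.
\end{proof}

\begin{lemma}\label{lem:smooth}
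If $w\in[0,k]^k$ is admissible and $\epsilon>0$, then there is $\gamma\in(0,\frac12]$ such that $h^\gamma\leq(1+\epsilon)\sum_iw_ih_i^\gamma$ on $\Delta(R)$.
\end{lemma}
\begin{proof}
Let $1-p$ be the largest probability of $\nu$. By Lemma~\ref{lem:near}, there is $p_0>0$ such that the inequality holds whenever $p\leq p_0$ and $\gamma\leq p_0$. On the compact set where $p\geq p_0$, we have $p_0\leq H(\nu)\leq\sum_iw_iH(\nu_i)$, and $h^\gamma,h_i^\gamma$ converge uniformly to $H(\nu),H(\nu_i)$ as $\gamma\to0$. So any sufficiently small $\gamma>0$ works.
\end{proof}

\section{Sparsification algorithm}\label{sec:alg}

Theorem~\ref{thm:main}(a) is one point on the following trade-off between time and performance. Implied constants depend only on $\Gamma$.

\begin{theorem}\label{thm:tradeoff}
There is a randomised algorithm which, given an $n$-variable instance of $\CSP(\Gamma)$ and an integer $1\leq s\leq\lceil\ln n\rceil$, runs in time $n^{O(1)}(\log n)^{O(s)}$ and outputs an equivalence relation whose quotient has $O(n^{(1+1/s)\lambda(\Gamma)})$ constraints. With probability at least $1-2^{-n}$, the output is a strong sparsifier.
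\end{theorem}
\begin{proof}
We may assume that $n$ is larger than a constant, since otherwise we need not merge anything. Merging never increases the number of constraints of any relation, so we treat the relations one after another. The letter $n$ always denotes the original number of variables.

Fix $R\in\Gamma$ of arity $k$. Put $q=\lceil\ln n\rceil$, $\epsilon=1/q$ and $\eta=1/s$. Compute $u$ by Lemma~\ref{lem:compute}, which takes polynomial time, and let $\Lambda=\sum_iu_i$. Then $n^{(1+\eta)\Lambda}=O(n^{(1+\eta)\lambda(R)})$. Let $E$ be the current set of $R$-constraints and let $m=|E|$, so that $\ln m\leq kq$. It suffices to find a pair of variables to merge whenever
\begin{equation}\label{eq:dense}
\ln m\geq(1+\eta)\Lambda\ln n+3.
\end{equation}
(The algorithm only needs the right-hand side up to an additive constant.) We use the process of Section~\ref{sec:loc}, started from the uniform distribution on $E$, with parameters
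\[
t=4(k+6)q^2,\qquad N=mt\lceil\Lambda+1\rceil,\qquad L=\min\{j:(1+\eta)^j\geq tkq\}=O(s\log\log n).
\]
Every marginal has entropy at most $\ln n$. Hence Theorem~\ref{thm:loc} and~\eqref{eq:dense} give
\begin{equation}\label{eq:twobounds}
\Ex H(\mu^*)\geq1,\qquad\text{and}\qquad\Ex H(c(\mu^*))\leq n^{-k-6}\ln|R|\quad\text{for every solution }c.
\end{equation}

\emph{Running the process.} Every distribution that has to be stored lies in $\Delta_N(E)$, so we represent it as a list of $N$ constraints. To apply $\B_{j,i}$ to a list, call $\A_j$ on it to obtain a second list. Then do the following $N$ times independently: pick a random member $e'$ of the second list, and output a random member $e$ of the first list with $e_i=e'_i$.\footnote{We allow the algorithm to draw uniform integers from a given range. Simulating each draw by fair coins, with error $2^{-n^2}$, has a negligible effect on the failure probability below.} A call to $\A_{j+1}$ makes $\Lambda$ calls to $\A_j$ on average. By induction, a call to $\A_j$ causes at most $(1+\Lambda)^j$ calls in expectation, itself included. So the whole process makes at most $W=t(1+\Lambda)^L=(\log n)^{O(s)}$ calls in expectation, at a cost of $n^{O(1)}$ each.

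A \emph{trial} is a run of the process that is abandoned if it makes more than $2kqW$ calls. This happens with probability at most $1/(2kq)$. A trial \emph{proposes} a pair of distinct variables $x,y$ if it is not abandoned and the support of $\mu^*$ contains tuples $e,e'$ with $e_i=x$ and $e'_i=y$ for some $i$.

\emph{Some pair is proposed often.} Since $H(\mu^*)\leq kq$, the first bound in~\eqref{eq:twobounds} shows that $\mu^*$ is not a point mass with probability at least $1/(kq)$. So a trial proposes at least one pair with probability at least $1/(2kq)$. Hence some particular pair is proposed with probability at least $n^{-3}$.

\emph{A wrong pair is proposed rarely.} Suppose that $c(x)\neq c(y)$ for some solution $c$ of the current instance. If $x,y$ is proposed, then $c(\mu^*)$ is not a point mass. Its probabilities are multiples of $1/N$, so its entropy is at least $1/N$. By~\eqref{eq:twobounds} and Markov's inequality, this has probability at most $Nn^{-k-6}\ln|R|$. This is at most $n^{-5}$, because $N=O(n^k\log^2n)$.

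We run $n^5$ independent trials and merge a pair that is proposed most often. By Chernoff bounds, with probability $1-e^{-\Omega(n^2)}$, some pair is proposed more than $n^2/2$ times and no wrong pair is. The merged variables then agree in all solutions. As long as all merges are correct, the solutions of the current instance correspond exactly to those of the input. There are fewer than $n$ merges in total, so the failure probability is at most $2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $k$ be the largest arity in $\Gamma$, so that $\lambda\leq k$. For large $n$, apply Theorem~\ref{thm:tradeoff} with $s=\lceil k\ln n/(\delta\ln\ln n)\rceil$. Then $n^{\lambda/s}\leq(\ln n)^\delta$, and $(\log n)^{O(s)}=n^{O(1+1/\delta)}$.
\end{proof}

Taking $s=\lceil\ln n\rceil$ instead gives performance $O(n^\lambda)$ in time $n^{O(\log\log n)}$.

\section{Deterministic sparsification}\label{sec:det}

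In this section the process appears only in the analysis, and the algorithm solves linear programs from the Sherali-Adams hierarchy~\cite{SA}.

A \emph{pseudo-solution of level $\ell$} is a family of distributions $\sigma_Y$, one for each set $Y$ of at most $\ell$ variables, with two properties. First, $\sigma_Y$ is supported on maps $c:Y\to D$ that satisfy all constraints lying inside $Y$. Second, if $Y'\subseteq Y$, then $\sigma_{Y'}$ is the marginal of $\sigma_Y$ on $Y'$. For a function of the values of at most $\ell$ variables, we write $\pEx$ for its expectation under $\sigma_Y$, where $Y$ is any set of at most $\ell$ variables containing them. The choice of $Y$ does not matter. The pseudo-solution \emph{separates} $x$ and $y$ if $\sigma_{\{x,y\}}$ gives positive probability to $c(x)\neq c(y)$.

\begin{theorem}\label{thm:SA}
For every $\epsilon\in(0,1]$, there is $\ell=\ell(\Gamma,\epsilon)\geq2$ with the following property. Suppose that every two variables of an instance are separated by some pseudo-solution of level $\ell$. Then, for each $R\in\Gamma$, any $n'\geq1$ variables contain at most $(n')^{(1+\epsilon)^2\lambda(R)}$ constraints of $E_R$.
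\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For fixed $\ell$, whether some pseudo-solution separates a given pair is decided by a linear program of polynomial size. While there is a pair that no pseudo-solution separates, merge it. This is correct, since every solution gives a pseudo-solution. At the end, Theorem~\ref{thm:SA} applies, and we use it with a sufficiently small $\epsilon$.
\end{proof}

To prove Theorem~\ref{thm:SA}, we turn a pseudo-solution into a gauge. Fix $R\in\Gamma$ of arity $k$ and an admissible $w$ with sum $\lambda(R)$. Put $u=(1+\epsilon)^2w$ and $\Lambda=\sum_iu_i$, and take $\gamma$ from Lemma~\ref{lem:smooth}. Up to linear terms, $h^\gamma(\nu)$ is the entropy of $\nu^\gamma$, and $h^\gamma(\nu)-h_i^\gamma(\nu)$ is its conditional entropy given the $i$-th entry. So these functions are concave. As $\gamma>0$, they are also smooth on the whole of $\Delta(R)$. Let $M>0$ bound the operator norms of their Hessians.

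Let $r\geq2$, let $E\subseteq E_R$ be non-empty, and fix a pseudo-solution of level at least $kr^2$. For $\mu\in\Delta(E)$, draw $e^1,\dots,e^r$ independently from $\mu$, and let $\hat\nu=\frac1r\sum_l\one_{c(e^l)}\in\Delta(R)$. Define
\[
G(\mu)=\Ex\,\pEx\,h^\gamma(\hat\nu),\qquad G_i(\mu)=\Ex\,\pEx\,h_i^\gamma(\hat\nu),\qquad P(\mu)=\Ex\,\pEx\,[c(e^1)\neq c(e^2)],
\]
where $\Ex$ is over the choice of the constraints and the square brackets denote an indicator.

\begin{lemma}\label{lem:pseudo}
We have $P\leq16G$. If $r\geq16M$, then $(G,G_1,\dots,G_k)$ is a gauge with error $\kappa=16M/r$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|$ for the Euclidean norm. By Pinsker's inequality and $\gamma\leq\frac12$,
\[
h^\gamma(\nu)\geq\frac18\sum_b\nu(b)\|\one_b-\nu\|^2=\frac18\bigl(1-\|\nu\|^2\bigr).
\]
Since $\Ex\,\pEx(1-\|\hat\nu\|^2)=(1-1/r)P(\mu)$, we obtain $P\leq16G$. Condition (G1) follows from the consistency of the distributions $\sigma_Y$, and (G2) follows from Lemma~\ref{lem:smooth}.

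For (G3), let $f$ be $h^\gamma$ or $h^\gamma-h_i^\gamma$, and let $F$ be $G$ or $G-G_i$ accordingly. Fix $\mu$ and a refinement $\K$. Draw independent copies $\mu^1,\dots,\mu^r$ of $\K(\mu)$. Then, for each $l$, draw $e^{l,1},\dots,e^{l,r}$ independently from $\mu^l$. In this $r\times r$ array, each row is a sample from a copy of $\K(\mu)$, while each column consists of $r$ independent samples from $\mu$. The array involves at most $kr^2$ variables, so the pseudo-solution gives a genuine distribution of assignments $c$ to them.

Let $y_l$, $z_s$ and $\bar z$ be the empirical distributions of the values $c(e^{l,s})$ in row $l$, in column $s$ and in the whole array. Then $\bar z$ is the average of the $y_l$, and also of the $z_s$. Concavity, followed by Taylor's theorem at $\bar z$, gives
\begin{equation}\label{eq:grid}
\frac1r\sum_lf(y_l)\leq f(\bar z)\leq\frac1r\sum_sf(z_s)+\frac M{4r^2}\sum_{s,s'}\|z_s-z_{s'}\|^2.
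\end{equation}
Here we used $\sum_s\|z_s-\bar z\|^2=\frac1{2r}\sum_{s,s'}\|z_s-z_{s'}\|^2$.

For $s\neq s'$, write $z_s-z_{s'}=\frac1r\sum_l\xi_l$, where $\xi_l=\one_{c(e^{l,s})}-\one_{c(e^{l,s'})}$. If $l\neq l'$, then swapping $e^{l,s}$ and $e^{l,s'}$ preserves the law of the array and changes the sign of $\pEx\langle\xi_l,\xi_{l'}\rangle$. So the cross terms have mean zero, and
\[
\Ex\,\pEx\|z_s-z_{s'}\|^2=\frac2r(\K P)(\mu)\leq\frac{32}r(\K G)(\mu).
\]
Taking expectations in~\eqref{eq:grid} gives $\K F\leq F+\frac\kappa2\K G$. For $F=G$ this implies $\K G\leq2G$, since $\kappa\leq1$. Substituting back proves (G3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SA}]
Choose $r\geq2$ so large that $\kappa=16M/r$ satisfies $\kappa\leq1$ and $18\Lambda\kappa\leq\epsilon^2$. Let $\ell$ be the maximum of $kr^2$ over all $R\in\Gamma$. Let $E$ be the set of constraints of $E_R$ inside the given $n'$ variables. We may assume that $|E|\geq2$.

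An average of pseudo-solutions is a pseudo-solution. So there is a single one that separates every two variables with probability at least some $\beta>0$, which may depend on the instance. For the gauge that it defines, we have $16G(\mu)\geq P(\mu)\geq\beta(1-\|\mu\|^2)$ for all $\mu\in\Delta(E)$.

Run the process from the uniform distribution on $E$. By Proposition~\ref{prop:contract}, $\Ex(1-\|\mu^*\|^2)$ tends to zero as $t\to\infty$, uniformly in $\eta$, $L$ and $N$. The function $H$ is continuous on the compact set $\Delta(E)$ and vanishes wherever $1-\|\mu\|^2$ does. Hence $\Ex H(\mu^*)$ also tends to zero uniformly. In Theorem~\ref{thm:loc}(i), let $L,N\to\infty$, then $t\to\infty$, and finally $\eta\to0$. We conclude that $\ln|E|\leq\Lambda\ln n'$, as required.
\end{proof}

\section{Lower bounds and examples}\label{sec:lower}

The lower bound uses the construction of~\cite[Section~5]{BNOZ}, in which variables are vectors and every coordinate is a solution. There the columns are distributed uniformly over the relation. We instead use an optimal mixture of distributions, obtained by duality.

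Let $R$ be a $k$-ary relation with $|R|\geq2$. For $\nu\in\Delta(R)$ that is not a point mass, let $z(\nu)=(H(\nu_i)/H(\nu))_{i=1}^k\in[0,1]^k$. Let $Z$ be the set of these vectors, and $\overline Z$ its closure. A vector $w\geq0$ is admissible exactly when $\langle w,z\rangle\geq1$ for all $z\in\overline Z$.

\begin{lemma}\label{lem:closure}
Every point of $\overline Z$ is coordinatewise at least some point of $\conv Z$.
\end{lemma}
\begin{proof}
Let $z$ be the limit of $z(\nu)$ along a sequence of distributions $\nu$, which we may assume to converge. If the limit distribution is not a point mass, then $z\in Z$. Suppose that it is $\one_a$. Use the notation of Lemma~\ref{lem:near} with $\gamma=0$, and pass to a subsequence along which $\ell_b/\sum_{b'\neq a}\ell_{b'}$ tends to some $\alpha_b$ for each $b\neq a$. The denominator is at least $p\ln(1/p)$, so the errors $O(p)$ are negligible, and $z_i\geq\sum_{b:\,b_i\neq a_i}\alpha_b$. In other words,
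\[
z\geq\sum_{b\neq a}\alpha_b\,z\bigl(\tfrac12\one_a+\tfrac12\one_b\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The case $\lambda=0$ is trivial. Otherwise, take $R\in\Gamma$ with $\lambda(R)=\lambda$, so that $|R|\geq2$. By the minimax theorem,
\[
\frac1\lambda=\max_{w\in\Delta(\{1,\dots,k\})}\ \min_{z\in\overline Z}\ \langle w,z\rangle=\min_{z\in\conv\overline Z}\ \max_iz_i .
\]
By Lemma~\ref{lem:closure}, some finite convex combination $\sum_j\alpha_jz(\nu^j)$, with all $\alpha_j>0$, has every coordinate at most $1/\lambda$. Putting $y_j=\lambda\alpha_j/H(\nu^j)$, we get
\[
\sum_jy_jH(\nu^j)=\lambda,\qquad\text{and}\qquad\sum_jy_jH(\nu^j_i)\leq1\quad\text{for all }i.
\]

For large $T$, let $N_j=\lfloor y_jT\rfloor$, and choose $\hat\nu^j\in\Delta_{N_j}(R)$ within distance $O(1/T)$ of $\nu^j$. This changes all entropies by $O(\log T/T)$. Consider all matrices with $k$ rows whose columns come in consecutive blocks, where block $j$ has $N_j$ columns with empirical distribution $\hat\nu^j$. The number of strings of length $N$ over a fixed alphabet with a given feasible empirical distribution $\pi$ lies between $e^{NH(\pi)}(N+1)^{-O(1)}$ and $e^{NH(\pi)}$~\cite[Chapter~11]{CT}. So there are at least $e^{\lambda T}T^{-O(1)}$ matrices, and they have at most $e^TT^{O(1)}$ distinct rows in total.

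Take these rows as variables. For each matrix, add the $R$-constraint formed by its $k$ rows. Reading off any one coordinate gives a solution, and these solutions separate all pairs of variables. Choose $T=\ln n-C'\ln\ln n$ with $C'$ a large constant, so that there are at most $n$ variables, and add unconstrained variables to make exactly $n$. The only strong sparsifier of this instance is equality, and it leaves $n^\lambda/(\log n)^{O(1)}$ constraints.
\end{proof}

We finish by evaluating the exponent in some cases. We use the following inequality, which is the one-dimensional case of Ivanisvili's theorem; the case $k=3$ is due to Kane and Tao~\cite{KT}.

\begin{theorem}[{\cite[Theorem~1]{Iv}}]\label{thm:Iv}
Let $k\geq2$, let $R\subseteq\{0,1\}^k$ be the 1-in-$k$ relation, and let $p=\ln\bigl(k^k/(k-1)^{k-1}\bigr)/\ln k$. For all $f_1,\dots,f_k:\{0,1\}\to\mathbb{R}_{\geq0}$,
\[
\sum_{a\in R}\prod_if_i(a_i)\leq\prod_i\bigl(f_i(0)^p+f_i(1)^p\bigr)^{1/p}.
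\]
\end{theorem}

A \emph{partial Latin square} is a ternary relation in which any two entries of a tuple determine the third. It is a \emph{Latin square of order $q$} if it has $q^2$ tuples and each position takes $q$ values.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For 1-in-$k$-SAT, with or without negations, $\lambda=k/p$, where $p$ is as in Theorem~\ref{thm:Iv}. For $k=3$ this is $\log_{27/4}27$.
\item Let $R$ have arity $k$. If, for every position, two tuples of $R$ differ in that position only, then $\lambda(R)=k$. Otherwise, $\lambda(R)\leq k-1$.
\item A partial Latin square $R$ has $\lambda(R)<2$ if it contains no Latin square of order at least two, and $\lambda(R)=2$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Negating positions changes no entropies, so consider the 1-in-$k$ relation $R$ itself. For $\nu\in\Delta(R)$, put $f_i=\nu_i^{1/p}$. By Jensen's inequality and Theorem~\ref{thm:Iv},
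\[
H(\nu)-\frac1p\sum_iH(\nu_i)=\sum_{a:\,\nu(a)>0}\nu(a)\ln\frac{\prod_if_i(a_i)}{\nu(a)}\leq\ln\sum_{a\in R}\prod_if_i(a_i)\leq0.
\]
Hence $\lambda\leq k/p$. The uniform distribution has $H(\nu)=\ln k$ and $H(\nu_i)=(p/k)\ln k$, which gives the reverse inequality.

(b) In the first case,~\eqref{eq:two} forces $w_i\geq1$ for all $i$. In the second, some entry is a function of the others. Giving it weight $0$ and the others weight $1$ is admissible.

(c) Every $\nu\in\Delta(R)$ satisfies $H(\nu)\leq H(\nu_i)+H(\nu_j)$ for $i\neq j$, so $\lambda(R)\leq2$. The uniform distribution on a Latin square of order $q\geq2$ has $H(\nu)=2\ln q$ and $H(\nu_i)=\ln q$. So $\lambda(R)=2$ if $R$ contains one.

Suppose that it does not, and that $|R|\geq2$; the case $|R|=1$ is trivial. Adding the three inequalities above gives $\sum_iz(\nu)_i\geq3/2$, with equality only if the entries are pairwise independent under $\nu$. In that case the support of $\nu$ would project bijectively onto the product of the supports of any two marginals. It would then be a Latin square of order at least two. So $\sum_iz_i>3/2$ on $Z$, and hence on $\overline Z$ by Lemma~\ref{lem:closure}. By compactness, the minimum $\zeta$ of $\sum_iz_i$ on $\overline Z$ exceeds $3/2$. The vector $(1/\zeta,1/\zeta,1/\zeta)$ is admissible, so $\lambda(R)\leq3/\zeta<2$.
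\end{proof}

Part (b) shows that, up to polylogarithmic factors, nothing beats the trivial performance for Not-All-Equal-$k$-SAT with $k\geq3$, or for graph colouring with at least three colours. This sharpens the unconditional lower bounds for these problems in~\cite{BNOZ}. Part (c) places the sub-quadratic bound of~\cite{BNOZ} in a general setting, since the 1-in-3 relation is a Latin square of order two with one tuple removed.

\end{document}
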